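\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\title[Ricci flow for all time with arbitrary initial metric]{Ricci flow for all time on open manifolds and manifolds with boundary, with arbitrary initial metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a connected manifold of dimension at least three which is noncompact or has nonempty boundary. We prove that every smooth Riemannian metric on $M$ is the initial value of a smooth Ricci flow which exists for all positive time. Nothing is assumed about curvature, volume or the geometry of the boundary. The solutions are in general incomplete, and the statement is false in dimension two. The result follows from an $h$-principle: on an open manifold, every path of metrics can be uniformly approximated by a Ricci flow, up to pullback by open embeddings, and local Ricci flows can be smoothly approximated by global ones. We also show that a Ricci flow with totally geodesic boundary can be continued for all time, under the same boundary condition, after one point has been removed.
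\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the existence problem for the Ricci flow
\[
\frac{\partial}{\partial t}g(t)=-2\Ric(g(t))
\]
on manifolds which are not closed. On a closed manifold, Hamilton \cite{Ham} proved that every smooth metric evolves for a short time. Shi \cite{Shi} obtained the same conclusion for complete metrics of bounded curvature. The upper curvature bound has since been removed under various lower bounds on curvature and volume, see \cite{CW,ST,BCW,Lai19}. In dimension two, Giesen and Topping \cite{GT} showed that the flow can be started from any metric.

On compact manifolds with boundary, short-time existence was proved by Shen \cite{Shen} for umbilic boundary, and by Pulemotov \cite{Pul} and Gianniotis \cite{Gia} for boundary conditions involving the mean curvature. Chow \cite{Chow} constructed, for an arbitrary initial metric, a canonical short-time solution whose boundary is totally geodesic at positive times.

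Two basic questions are left open by these works when the dimension is at least three. Does every metric on a noncompact manifold evolve at all? Does every metric on a manifold with boundary evolve for all time, if we are free to choose the behaviour at the boundary? The neckpinch suggests a negative answer to both. A thin neck appears to collapse within a time determined by its radius, whatever happens far away, and a metric on $S^2\times\R$ with thinner and thinner necks should then admit no solution. For this point of view, see the survey \cite{Top}. Giving up completeness has led to some positive results. Hochard \cite{Hoch} constructed flows on subsets of space-time which shrink as time increases, and Lai \cite{Lai21} constructed a smooth short-time solution, not required to be complete, from every complete three-manifold with nonnegative Ricci curvature.

We show that the answer to both questions is always yes.

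\begin{mtheorem}\label{main1}
Let $M$ be a connected smooth manifold of dimension $n\geq3$ which is noncompact or has nonempty boundary. For every smooth Riemannian metric $g_0$ on $M$, there is a smooth Ricci flow $g(t)$ on $M\times[0,\infty)$ with $g(0)=g_0$.
\end{mtheorem}

The solution is smooth up to $t=0$ and up to the boundary. The theorem applies, for instance, to the round sphere with one point removed, and to $S^2\times\R$ with any sequence of necks.

The restriction on the dimension is sharp. If a surface is conformally $\mathbb{C}$ and has finite area $a$, then by \cite[Theorem 1.3]{GT} every Ricci flow starting from it lies below a solution whose area tends to zero as $t\to a/4\pi$. Completeness cannot be added to the conclusion either. By Chen's theorem \cite[Theorem 1.1]{Chen}, the only complete solution starting from the round cylinder $S^2\times\R$ is the shrinking one; for strong uniqueness in higher dimensions, see Huang and Peng \cite{HP}. No boundary condition is prescribed in Main Theorem \ref{main1}, and we make no claim about the preservation of curvature conditions.

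Main Theorem \ref{main1} is a consequence of a general approximation theorem. We call a compact set $K\subset M$ \emph{full} if no component of $M\setminus K$ is relatively compact.

\begin{mtheorem}\label{main2}
Let $M$ be a connected noncompact manifold without boundary, of dimension $n\geq3$. Let $\hat g(t)$, $t\in[0,T]$, be any smooth family of Riemannian metrics on $M$. Let $K$ be a full compact set, possibly empty, such that $\hat g$ solves the Ricci flow near $K\times[0,T]$. Then, for every $\varepsilon>0$ and $m\in\mathbb{N}$, there are a smooth Ricci flow $g(t)$ on $M\times[0,T]$ with $g(0)=\hat g(0)$, and a smooth family of open embeddings $\Phi_t:M\to M$ with $\Phi_0=\id$, such that
\begin{itemize}
\item[(i)] $e^{-\varepsilon}\,\Phi_t^*\hat g(t)\leq g(t)\leq e^{\varepsilon}\,\Phi_t^*\hat g(t)$ on $M\times[0,T]$;
\item[(ii)] $g$ is $\varepsilon$-close to $\hat g$, and $\Phi$ is $\varepsilon$-close to the identity, in $C^m(K\times[0,T])$.
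\end{itemize}
\end{mtheorem}

For $K=\emptyset$, this is an $h$-principle: up to open embeddings and an arbitrarily small bi-Lipschitz error, the Ricci flow can follow any path of metrics. In particular, it can steer any metric towards any other in any prescribed time. Part (ii) is a Runge approximation theorem for the Ricci flow.

The construction is compatible with doubling. This allows us to keep the boundary condition of \cite{Chow} for all time, at the cost of one point.

\begin{mtheorem}\label{main3}
Let $M$ be a connected compact manifold with nonempty boundary, of dimension $n\geq3$. Let $g(t)$, $t\in(0,T]$, be a Ricci flow on $M$ which doubles to a smooth Ricci flow on the doubled manifold, as in \cite{Chow}. For every $p\in M$, the restriction of $g$ to $M\setminus\{p\}$ extends to a smooth Ricci flow on $(M\setminus\{p\})\times(0,\infty)$ for which $\partial M\setminus\{p\}$ is totally geodesic at all times.
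\end{mtheorem}

We now describe the idea of the proof. We study the Ricci flow with a forcing term, in a DeTurck gauge \cite{DeT}. In this gauge the points of the manifold move along a vector field, and we obtain a true Ricci flow on the set of those trajectories which never meet the support of the forcing term. Our main observation is that a forcing term with negative trace, concentrated in a tiny ball, \emph{repels} trajectories while changing the metric very little in $C^0$. The model is the linearized Schwarzschild metric of negative mass. Such balls can be brought in from far away in a short time, and a fine lattice of them imitates any forcing term with negative trace. The trajectories which start in a given compact set flow around the balls, so they feel the effect of the forcing term without meeting it. Finally, the trace can always be made negative by corrugations which lower the scalar curvature.

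Several ingredients have precedents in other subjects. The use of harmonic velocity fields to steer trajectories recalls the work of Coron \cite{Cor} and Glass and Horsin \cite{GH} on the control of the Euler equations. The replacement of a bulk term by many small holes is familiar from homogenization \cite{CM}. Corrugations go back to Nash \cite{Nash}, and the flexibility of upper scalar curvature bounds to Lohkamp \cite{Loh}. The exhaustion argument follows the pattern of Runge theorems for linear equations \cite{Mal,EGP}.

Section 2 fixes the notation. In Section 3, we prove a perturbation lemma for the Ricci--DeTurck flow with a forcing term. In Section 4, we construct the repelling sources. In Section 5, we construct subsolutions and show that their forcing term can be removed from any compact set. The Main Theorems are proved in Section 6.

\section{Definitions and Notation}

Throughout, $n\geq3$ and $I=[0,T]$. In Sections 2 to 5, $M$ is a connected noncompact $n$-manifold without boundary, and $N$ is a closed $n$-manifold. All tensors are smooth in space and time. We write $g\approx_\varepsilon g'$ if $e^{-\varepsilon}g\leq g'\leq e^{\varepsilon}g$ everywhere.

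\begin{definition}
A \emph{pair} $(g,X)$ consists of a family of metrics $g(t)$ and a family of vector fields $X(t)$, $t\in I$. Its \emph{defect} is
\[
\cF(g,X)=\partial_tg+2\Ric(g)+\cL_Xg .
\]
Its \emph{trajectories} are the solutions of $\dot x=X(x,t)$. The defect of a family $g$ is $\cF(g,0)$.
\end{definition}

Let $\Xi_t$ be a family of diffeomorphisms with $\partial_t\Xi_t=Y_t\circ\Xi_t$. We define the push-forward of a pair by
\[
\Xi_*(g,X)=\big((\Xi_t)_*g,\ (\Xi_t)_*X+Y\big).
\]
Its defect is $(\Xi_t)_*\cF(g,X)$, and its trajectories are the images of those of $(g,X)$. In particular, if $\varphi_t$ is the flow of $X$, then
\begin{equation}\label{gauge}
\cF(\varphi_t^*g,0)=\varphi_t^*\cF(g,X).
\end{equation}

\begin{definition}
A family $g$ on $M\times I$ with defect $f$ is a \emph{subsolution} if the following conditions hold:
\begin{itemize}
\item[(a)] on each compact subset of $M\times I$ there is $\theta>0$ such that
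\begin{equation}\label{cone}
\tr_gf\leq-\theta|f|_g;
\end{equation}
\item[(b)] $\tr_gf<0$ outside a compact subset of $M\times I$.
\end{itemize}
\end{definition}

For fixed $f$, condition \eqref{cone} persists, with $\theta/2$ in place of $\theta$, if $g$ is replaced by a metric which is sufficiently close to it in $C^0$, depending only on $n$ and $\theta$. We also note that $\tr_gf=2S(g)$, where
\[
S(g)=\tfrac12\tr_g\partial_tg+R(g),
\]
and that the first term on the right is the logarithmic derivative of the volume form.

We use two elementary facts about $M$. First, the union $\widehat C$ of a compact set $C$ with the relatively compact components of its complement is compact and full. Hence $M$ has an exhaustion by full compact sets. If compact neighborhoods $C_j$ decrease to a full set $K$, then $\widehat C_j$ also decreases to $K$, because every point outside $K$ can be joined to $M\setminus\widehat C_1$ by a path which avoids $K$. Thus $K$ has arbitrarily small full compact neighborhoods. Second, by doubling a large compact domain, we may regard a neighborhood of any compact subset of $M$ as an open subset of a closed manifold $N$. After shrinking the neighborhood, a given pair extends from it to $N\times I$.

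On $N\times I$, we denote by $\|\cdot\|_\alpha$ and $\|\cdot\|_{1+\alpha}$ the norms of $C^{\alpha,\alpha/2}$ and $C^{1+\alpha,(1+\alpha)/2}$, defined using a fixed finite atlas. Lebesgue norms are taken over $N\times I$, and we fix $q=2(n+2)$.

Let $L=\partial_t-\Delta_{g(t)}+(\text{lower order terms})$ be a linear operator with smooth coefficients, acting on symmetric $2$-tensors. Suppose that $Lk=\Div Y+Z$ and $k(0)=0$. For $0<\alpha\leq\frac14$, the standard Schauder, $L^p$ and energy estimates \cite{LSU,Lie,Kry} give
\begin{align}
\|k\|_{1+\alpha}&\leq C\big(\|Y\|_\alpha+\|Z\|_{L^q}\big),\label{lin1}\\
\|k\|_\alpha+\|\nabla k\|_{L^{2q}}&\leq C\big(\|Y\|_{L^{2q}}+\|Z\|_{L^q}\big),\label{lin2}\\
\|k\|_{L^2}&\leq C\|Z\|_{L^2(I;H^{-1})}\qquad\text{if }Y=0.\label{lin3}
\end{align}
The scalar theory applies because the principal part of $L$ is scalar. The constants may be taken to be the same on all subintervals $[0,T']$. There is also $\vartheta=\vartheta(n)\in(0,1)$ for which the interpolation inequality
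\begin{equation}\label{interp}
\|k\|_{1+1/8}\leq C\|k\|_{L^2}^{\vartheta}\,\|k\|_{1+1/4}^{1-\vartheta}
\end{equation}
holds. From now on, we fix
\begin{equation}\label{exponents}
\mu=\min\Big\{\vartheta,\frac1{2q}\Big\},\qquad\alpha=\frac\mu4 .
\end{equation}

\section{Ricci--DeTurck Flow with a Forcing Term}

Let $(g,X)$ be a pair on $N\times I$ with defect $f$, and let $\nabla$ be the connection of $g(t)$. For another family of metrics $G=g+h$, we define
\[
W(G)^k=G^{ij}\big(\Gamma^k_{ij}(G)-\Gamma^k_{ij}(g)\big).
\]
If $|h|\leq\frac12$, then
\begin{equation}\label{W}
-W(G)=\tfrac12\nabla\tr h-\Div h+O(|h||\nabla h|).
\end{equation}
By \cite[Lemma 2.1]{Shi}, the tensor $-2\Ric(G)+\cL_{W(G)}G$ is the sum of $G^{ab}\nabla_a\nabla_bG$, a smooth function of $(x,t,G)$, and a term of the form $G^{-1}*G^{-1}*\nabla G*\nabla G$. Therefore the equation
\begin{equation}\label{forced}
\cF\big(G,\,X-W(G)\big)=F,\qquad G(0)=g(0),
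\end{equation}
is strictly parabolic. As in Koch and Lamm \cite{KL}, we write it in the form
\begin{equation}\label{divform}
Lh=F-f+\Div Y(h)+Z(h),\qquad h(0)=0 .
\end{equation}
Here $L$ is the linearization at $h=0$, which is an operator of the type considered in Section 2. Moreover, $Y(h)^a=(G^{ab}-g^{ab})\nabla_bh$, and $|Z(h)|\leq C(|h|^2+|\nabla h|^2)$ when $|h|\leq\frac12$.

It is important for us that the following lemma does not require $\|\nabla\psi\|_\alpha$ to be small.

\begin{lemma}\label{perturb}
There are $\varepsilon_0>0$ and $C$, depending on $(g,X)$, with the following property. Let $F$ be a symmetric $2$-tensor on $N\times I$, and let $\psi$ solve $L\psi=F-f$ with $\psi(0)=0$. If
\[
\varepsilon:=\|\psi\|_\alpha+\|\nabla\psi\|_{L^{2q}}\leq\varepsilon_0,
\]
then \eqref{forced} has a unique smooth solution $G$ on $N\times I$, and
\begin{equation}\label{remainder}
\|G-g-\psi\|_{1+\alpha}\leq C\varepsilon\big(\varepsilon+\|\nabla\psi\|_\alpha\big).
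\end{equation}
In particular, if $\|F-f\|_{L^q}$ is sufficiently small, then $G$ exists and
\begin{equation}\label{smallLq}
\|G-g\|_{1+\alpha}\leq C\|F-f\|_{L^q}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\varepsilon>0$. Equation \eqref{forced} has a unique smooth solution for a short time. By Schauder theory, it can be continued as long as $|h|\leq\frac12$ and $\|h\|_{1+\alpha}$ remains bounded. The difference $k=h-\psi$ satisfies
\[
Lk=\Div Y(h)+Z(h),\qquad k(0)=0.
\]
Let $e(T')$ denote the quantity $\|h\|_\alpha+\|\nabla h\|_{L^{2q}}$ computed on $N\times[0,T']$. It is continuous in $T'$ and tends to zero as $T'\to0$. As long as it is small, we have
\[
\|Y(h)\|_{L^{2q}}+\|Z(h)\|_{L^q}\leq Ce(T')^2,
\]
and \eqref{lin2} gives $e(T')\leq\varepsilon+Ce(T')^2$. If $\varepsilon_0$ is small, it follows that $e(T')\leq2\varepsilon$ on the whole interval of existence.

Next, $\|Y(h)\|_\alpha\leq C\|h\|_\alpha\|\nabla h\|_\alpha$. Hence \eqref{lin1} implies
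\[
\|k\|_{1+\alpha}\leq C\varepsilon\big(\|k\|_{1+\alpha}+\|\nabla\psi\|_\alpha\big)+C\varepsilon^2
\]
on every compact subinterval $[0,T']$ of the interval of existence. We absorb the first term on the right and obtain \eqref{remainder}. This bound also shows that the solution exists on all of $I$. The last assertion follows by applying \eqref{lin1} to $\psi$.
\end{proof}

\begin{lemma}\label{local}
Let $G_j$ solve \eqref{forced} with right-hand side $F_j$, and let $O\subset N$ be open. Suppose that, on compact subsets of $O\times I$, we have $F_j\to f$ smoothly and $G_j\to g$ in $C^{1+\alpha,(1+\alpha)/2}$. Then $(G_j,X-W(G_j))\to(g,X)$ smoothly on compact subsets of $O\times I$.
\end{lemma}

\begin{proof}
The tensor $h_j=G_j-g$ vanishes at $t=0$ and satisfies
\[
\partial_th_j-G_j^{ab}\nabla_a\nabla_bh_j=F_j-f+B(x,t,h_j,\nabla h_j),
\]
where $B$ is smooth and $B(x,t,0,0)=0$. The assertion follows by repeated application of the local Schauder estimates up to the initial time.
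\end{proof}

\section{Sources which Repel Trajectories}

\subsection{The model source}

For a symmetric $2$-tensor field $U$ on Euclidean space $\R^n$, we set
\[
V(U)=\tfrac12\nabla\tr U-\Div U .
\]
By \eqref{W}, this is the velocity of trajectories induced by the perturbation $U$, to first order. We fix a smooth radial function $\beta\geq0$ with $\int\beta=1$, which is positive precisely on the open unit ball.

\begin{lemma}\label{model}
For every symmetric matrix $A$ there is a smooth symmetric $2$-tensor field $U_A$ on $\R^n$, depending linearly on $A$, such that $U_A$ and $P_A:=-\Delta U_A$ have the following properties:
\begin{itemize}
\item[(1)] $|\partial^jU_A(y)|\leq C_j|A|(1+|y|)^{2-n-j}$ for all $j\geq0$;
\item[(2)] $\int P_A=A$, $\ \tr P_A=(\tr A)\beta$, and $|P_A|\leq C|A|\beta$;
\item[(3)] $\langle V(U_A)(y),y\rangle=-c_n\tr A$ for $|y|=1$, where $c_n>0$ depends only on $n$.
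\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta_1$ be a smooth radial function with integral one and support in $\{|y|\leq\frac12\}$. Let $u$ and $u_1$ be the decaying solutions of $-\Delta u=\beta$ and $-\Delta u_1=\beta_1$. For $r=|y|\geq1$ they coincide with the fundamental solution, so that $u'(1)=-1/|S^{n-1}|$ and $u''=-(n-1)u'/r$. Let $A^\circ$ be the trace-free part of $A$. For a vector field $Y$, we write
\[
(\mathcal DY)_{ij}=\partial_iY_j+\partial_jY_i-\tfrac2n(\Div Y)\delta_{ij}.
\]
We define
\[
U_A=Au-\frac1{n(n-2)}\mathcal D(A^\circ\nabla u_1),
\]
so that
\[
P_A=A\beta-\frac1{n(n-2)}\mathcal D(A^\circ\nabla\beta_1).
\]
The last term is trace-free, has integral zero, and is supported in $\{|y|\leq\frac12\}$. This gives (2), and (1) is clear.

To prove (3), let $r\geq1$ and $e=y/r$. Since $V(Au)=(\frac12\tr A-A)\nabla u$, we have
\begin{equation}\label{V1}
\langle V(Au),e\rangle=u'(r)\Big(\frac{n-2}{2n}\tr A-A^\circ(e,e)\Big).
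\end{equation}
The vector field $Y=A^\circ\nabla u_1$ is harmonic in this region, so
\[
V(\mathcal DY)=-\Div\mathcal DY=-\frac{n-2}{n}\nabla\Div Y.
\]
Moreover, $\Div Y=(u''-u'/r)A^\circ(e,e)=-n(u'/r)A^\circ(e,e)$ is homogeneous of degree $-n$. Hence
\begin{equation}\label{V2}
\langle V(\mathcal DY),e\rangle=-n(n-2)\,r^{-2}u'(r)\,A^\circ(e,e).
\end{equation}
At $r=1$, the contributions of $A^\circ$ from \eqref{V1} and \eqref{V2} cancel. We obtain (3) with $c_n=(n-2)/(2n|S^{n-1}|)$.
\end{proof}

If $\gamma$ is an inner product on $\R^n$, we denote by $U_{A,\gamma}$ and $P_{A,\gamma}$ the tensors given by the same construction, with the Euclidean structure replaced by $\gamma$. They depend smoothly on $\gamma$. The estimates in (1) hold for $U_{A,\gamma}$ and for its derivatives with respect to $\gamma$, uniformly for $\gamma$ in compact sets.

\subsection{A lattice of sources}

By a \emph{coordinate cube} we mean the preimage of $[0,1]^n$ under a chart whose image contains $[0,1]^n$. The following proposition is the central step of the paper.

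\begin{proposition}\label{lattice}
Let $(g,X)$ be a pair on $N\times I$, and let $D\subset N$ be a finite disjoint union of coordinate cubes. Suppose that the defect of $(g,X)$ is $f=f_0+f_1$, where $f_1=0$ on $D\times I$, while $f_0$ has compact support in $(\Int D)\times(0,T]$ and satisfies \eqref{cone}. Then, for all sufficiently small $d$ with $1/d\in\mathbb N$, there is a pair $(G_d,X_d)$ with $G_d(0)=g(0)$ and with defect $F_d+f_1$, such that:
\begin{itemize}
\item[(1)] as $d\to0$, we have $G_d\to g$ uniformly on $N\times I$, and $(G_d,X_d)\to(g,X)$ smoothly on compact subsets of $(N\setminus D)\times I$;
\item[(2)] $F_d$ is supported in $(\Int D)\times I$, and $\tr_{G_d}F_d\leq-\theta'|F_d|_{G_d}$ for some $\theta'>0$;
\item[(3)] no trajectory of $X_d$ which starts in $N\setminus D$ at time $0$ meets $\supp F_d$.
\end{itemize}
\end{proposition}

\begin{proof}
We work in the coordinates of the cubes. Let $D'\subset\Int D$ be a union of slightly smaller cubes, such that $f_0$ is supported in $(\Int D')\times I$. We choose $t_1\in(0,T)$ so small that $f_0=0$ for $t\leq t_1$, and that no curve with $g$-speed at most $\sup|X|+1$ can travel from $N\setminus D$ to $D'$ during $[0,t_1]$. Let $\chi:I\to[0,1]$ be smooth, with $\chi(0)=0$ and $\chi=1$ on $[t_1,T]$. Finally, we fix $b>0$ such that
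\begin{equation}\label{b}
c_nb\sqrt{\det(g_{jk})}\geq\sup|X|+1\qquad\text{on }D\times I.
\end{equation}
The constants $C$ below may depend on all these data, but not on $d$.

\smallskip
\noindent\underline{Step 1:} \emph{Definition of the sources.}
We divide each cube of $D$ into cells of side length $d$. Let $Q_i$ be the cells contained in $D'$, and let $x_i$ be their centers. For small $d$, these cells cover the support of $f_0$ at all times. We regard $\gamma_i(t)=g(x_i,t)$ as an inner product on $\R^n$, and we define
\begin{align*}
a_i(t)&=d-(\tr_gf_0)(x_i,t),\\
\ell_i(t)&=\big(d^na_i(t)/b\big)^{1/(n-1)},\\
A_i(t)&=d^n\sqrt{\det\gamma_i(t)}\,\Big(f_0(x_i,t)-\frac dn\chi(t)\gamma_i(t)\Big).
\end{align*}
Then $d\leq a_i\leq C$ and $|\partial_ta_i|\leq C$. Since $n\geq3$, it follows that
\begin{equation}\label{radius}
C^{-1}d^2\leq\ell_i\leq Cd^{n/(n-1)},\qquad|\partial_t\ell_i|\leq Cd^{-1}\ell_i .
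\end{equation}
In particular, $\ell_i/d$ and $\partial_t\ell_i$ tend to zero uniformly as $d\to0$. Using \eqref{cone}, we also obtain
\begin{equation}\label{charge}
|A_i|\leq-C\tr_{\gamma_i}A_i\leq C\ell_i^{n-1},\qquad|\partial_tA_i|\leq Cd^n\leq Cd^{-1}\ell_i^{n-1},
\end{equation}
and
\begin{equation}\label{trace}
\tr_{\gamma_i}A_i=-b\sqrt{\det\gamma_i}\;\ell_i^{n-1}\qquad\text{for }t\geq t_1 .
\end{equation}

Let $\zeta$ be a cutoff function with support in $(-\frac12,\frac12)^n$ which equals one on $[-\frac14,\frac14]^n$. On $Q_i\times I$, we set
\[
F_d=\ell_i^{-n}P_{A_i,\gamma_i}\Big(\frac{x-x_i}{\ell_i}\Big),\qquad
\psi_0=\zeta\Big(\frac{x-x_i}{d}\Big)\,\ell_i^{2-n}\,U_{A_i,\gamma_i}\Big(\frac{x-x_i}{\ell_i}\Big).
\]
We extend both tensors by zero outside the cells $Q_i$. They are smooth, and they vanish at $t=0$. At time $t$, the tensor $F_d$ is supported in the closed balls
\[
B_i(t)=\{x:\ |x-x_i|_{\gamma_i(t)}\leq\ell_i(t)\},
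\]
and the cutoff function equals one near these balls.

\smallskip
\noindent\underline{Step 2:} \emph{Estimates for $\psi_0$.}
On $Q_i$ we write $r=|x-x_i|$ and $\Pi=\big(\ell_i/(\ell_i+r)\big)^{n-1}$. Outside the cells, we set $\Pi=0$. Note that $\ell_i+r\leq Cd$. By Lemma \ref{model}(1), \eqref{radius} and \eqref{charge},
\begin{equation}\label{pointwise}
|\partial^j\psi_0|+d\,|\partial_t\partial^j\psi_0|\leq C\,\Pi\,(\ell_i+r)^{1-j},\qquad j=0,1,2 .
\end{equation}
In particular,
\[
|\psi_0|\leq Cd,\qquad|\partial\psi_0|+|\partial_t\psi_0|\leq C,\qquad|\partial^2\psi_0|+|\partial_t\partial\psi_0|\leq Cd^{-2}.
\]
For $p\geq2$ we have $\int_{Q_i}\Pi^p\,dx\leq C\ell_i^n$, and there are at most $Cd^{-n}$ cells. Thus $\|\Pi\|_{L^p}\leq Cd^{1/p}$ by \eqref{radius}. Altogether,
\begin{equation}\label{psi0}
\|\psi_0\|_\alpha\leq Cd^{1-\alpha},\qquad\|\nabla\psi_0\|_{L^{2q}}\leq Cd^{1/(2q)},\qquad\|\nabla\psi_0\|_\alpha\leq Cd^{-2\alpha}.
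\end{equation}

\smallskip
\noindent\underline{Step 3:} \emph{The linear equation.}
We define $E=F_d+\gamma_i^{jk}\partial_j\partial_k\psi_0$ on $Q_i$, and $E=0$ outside the cells. The tensor $E$ vanishes where the cutoff function is identically one. On the rest of $Q_i$ we have $r\geq d/4$ and $F_d=0$, so $|E|\leq C\ell_i^{n-1}d^{-n}\leq C$ by \eqref{pointwise}. Since $\psi_0$ has compact support in the interior of each cell, Lemma \ref{model}(2) gives
\[
\int_{Q_i}E\,dx=\int_{Q_i}F_d\,dx=\frac{A_i}{\sqrt{\det\gamma_i}}=\int_{Q_i}f_0\,dx+O(d^{n+1}).
\]
Thus $E-f_0$ is bounded, and its mean value on each cell is $O(d)$. Applying the Poincar\'e inequality on each cell to a test tensor, we obtain
\begin{equation}\label{weak}
\|E-f_0\|_{L^2(I;H^{-1})}\leq Cd .
\end{equation}
Since $|g^{jk}-\gamma_i^{jk}|\leq Cr$ on $Q_i$, the estimate \eqref{pointwise} shows that
\[
L\psi_0=F_d-E+Z_0,\qquad|Z_0|\leq C\Pi,\qquad\|Z_0\|_{L^q}\leq Cd^{1/q}.
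\]

Let $\psi$ solve $L\psi=F_d-f_0$ with $\psi(0)=0$. Then $\psi=\psi_0+w_1+w_2$, where $w_1$ and $w_2$ vanish at $t=0$ and satisfy $Lw_1=E-f_0$ and $Lw_2=-Z_0$. By \eqref{lin1}, we have $\|w_2\|_{1+\alpha}\leq Cd^{1/q}$ and $\|w_1\|_{1+1/4}\leq C$. By \eqref{lin3} and \eqref{weak}, we have $\|w_1\|_{L^2}\leq Cd$. Hence \eqref{interp} and \eqref{exponents} give
\[
\|\psi-\psi_0\|_{1+\alpha}\leq Cd^\mu .
\]

\smallskip
\noindent\underline{Step 4:} \emph{The nonlinear equation.}
Combining the last estimate with \eqref{psi0}, we obtain
\[
\|\psi\|_\alpha+\|\nabla\psi\|_{L^{2q}}\leq Cd^\mu,\qquad\|\nabla\psi\|_\alpha\leq Cd^{-\mu/2}.
\]
For small $d$, Lemma \ref{perturb} provides a solution $G_d$ of \eqref{forced} with $F=F_d+f_1$, such that
\begin{equation}\label{expansion}
\|G_d-g-\psi_0\|_{1+\alpha}\leq Cd^{\mu/2}.
\end{equation}
We set $X_d=X-W(G_d)$. Since $|\psi_0|\leq Cd$ and $\psi_0=0$ outside $D'$, assertion (1) follows from \eqref{expansion} and Lemma \ref{local}.

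By Lemma \ref{model}(2) and \eqref{charge}, we have $|F_d|\leq-C\tr_{\gamma_i}F_d$ on $Q_i$. Moreover, $G_d-\gamma_i\to0$ uniformly on $Q_i\times I$ and uniformly in $i$. This proves (2).

\smallskip
\noindent\underline{Step 5:} \emph{The trajectories.}
Let $x(t)$ be a trajectory of $X_d$ with $x(0)\notin D$. Outside $D'$, we have $X_d\to X$ uniformly by \eqref{expansion}. By the choice of $t_1$, it follows that $x(t)\notin D'$ for $t\leq t_1$, provided that $d$ is small.

Suppose that $t>t_1$ is the first time at which $x(t)$ lies in one of the balls $B_i(t)$. The function
\[
\rho(s)=|x(s)-x_i|_{\gamma_i(s)}-\ell_i(s)
\]
is positive for $s$ slightly less than $t$ and vanishes at $t$. Hence $\rho'(t)\leq0$. On the other hand, \eqref{W}, \eqref{pointwise} and \eqref{expansion} show that
\[
X_d=X+\ell_i^{1-n}\,V(U_{A_i,\gamma_i})\Big(\frac{x-x_i}{\ell_i}\Big)+o(1)\qquad\text{on }\partial B_i(t).
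\]
Here $V$ is computed with respect to $\gamma_i$, and $o(1)$ denotes a term which tends to zero as $d\to0$, uniformly in $i$ and $t$. By Lemma \ref{model}(3) and \eqref{trace}, the outward normal component of the second term is $c_nb\sqrt{\det\gamma_i}$. By \eqref{radius}, the time derivatives of $\gamma_i$ and $\ell_i$ contribute $o(1)$ to $\rho'(t)$. Using \eqref{b}, we conclude that
\[
\rho'(t)\geq c_nb\sqrt{\det\gamma_i}-\sup|X|-o(1)\geq1-o(1).
\]
This is a contradiction for small $d$, and (3) follows.
\end{proof}

\section{Subsolutions of the Ricci Flow}

\subsection{Existence of subsolutions}

We first show that the quantity $S(g)$ can be lowered by any prescribed amount.

\begin{lemma}\label{corrugation}
Let $g$ be a family of metrics on $M\times I$, let $O\subset M$ be a coordinate chart, and let $a$ be a smooth function with compact support in $O\times I$. For every $\eta>0$ there is a family $g'\approx_\eta g$ which agrees with $g$ outside $\supp a$ and satisfies
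\[
S(g')\leq S(g)-a^2+\eta .
\]
\end{lemma}

\begin{proof}
Let $s=x^1$, $\nu=\nabla s/|\nabla s|$ and $\phi=|\nabla s|^{-1}$. We apply the Gram--Schmidt process to $\partial_2,\dots,\partial_n$ to obtain an orthonormal frame $e_2,\dots,e_n$ tangent to the level sets $\Sigma$ of $s$, and we write $e^j=g(e_j,\cdot)$. Let $\kappa$ be the second fundamental form of the level sets, that is, the restriction of $\frac12\cL_\nu g$ to $T\Sigma$, and let $H=\Div\nu$. The Gauss and Riccati equations give
\begin{equation}\label{foliation}
R=R_\Sigma-2\nu(H)-H^2-|\kappa|^2-2\phi^{-1}\Delta_\Sigma\phi .
\end{equation}
For large $\lambda$, we set $u=\lambda^{-1}a\phi\sin\lambda s$ and
\[
g_1=g+(e^{2u}-1)\,e^2\otimes e^2+(e^{-2u}-1)\,e^3\otimes e^3 .
\]
The volume form, $\nu$ and $\phi$ are the same for $g_1$ as for $g$, and hence so is $H$. The function $u$ and its derivatives along $\Sigma$ are $O(\lambda^{-1})$. Therefore $R_\Sigma$ and $\Delta_\Sigma\phi$ change by $O(\lambda^{-1})$. Since $\nu(u)=a\cos\lambda s+O(\lambda^{-1})$, the new second fundamental form is
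\[
\kappa+a\cos\lambda s\,(e^2\otimes e^2-e^3\otimes e^3)+O(\lambda^{-1}).
\]
Substituting into \eqref{foliation}, we find
\[
R(g_1)=R(g)-a^2-a^2\cos2\lambda s-2a(\kappa_{22}-\kappa_{33})\cos\lambda s+O(\lambda^{-1}).
\]

We remove the oscillating terms by a conformal change. Let $g'=e^{2v}g_1$, where
\[
v=\frac{\phi^2}{(n-1)\lambda^2}\Big(\frac{a^2}{8}\cos2\lambda s+a(\kappa_{22}-\kappa_{33})\cos\lambda s\Big).
\]
The Christoffel symbols of $g_1$ are bounded independently of $\lambda$. Hence
\[
-2(n-1)\Delta_{g_1}v=a^2\cos2\lambda s+2a(\kappa_{22}-\kappa_{33})\cos\lambda s+O(\lambda^{-1}).
\]
Since $|v|+|\nabla v|=O(\lambda^{-1})$, we obtain $R(g')=R(g)-a^2+O(\lambda^{-1})$. The logarithmic derivative of the volume form changes by $n\,\partial_tv=O(\lambda^{-2})$. The lemma follows by taking $\lambda$ large.
\end{proof}

\begin{proposition}\label{initial}
Let $\hat g$ be a family of metrics on $M\times I$ whose defect $\hat f$ vanishes near $K\times I$, where $K$ is compact. For every $\varepsilon>0$ and $m\in\mathbb N$ there is a subsolution $g\approx_\varepsilon\hat g$ with $g(0)=\hat g(0)$, whose defect vanishes near $K\times I$, and which is $\varepsilon$-close to $\hat g$ in $C^m(K\times I)$.
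\end{proposition}

\begin{proof}
Let $K_*$ be a compact neighborhood of $K$ such that $\hat f=0$ near $K_*\times I$. If $K$ is empty, we take $K_*=\emptyset$ and $g_1=\hat g$, and omit Step 1.

\smallskip
\noindent\underline{Step 1:}
We extend $\hat g$ from a neighborhood of $K_*$ to a closed manifold $N$. Let $\chi\geq0$ be a smooth function on $N$ which vanishes near $K$ and is positive on $\partial K_*$. We apply Lemmas \ref{perturb} and \ref{local} to the pair $(\hat g,0)$ with $F=\hat f-\delta\chi\hat g$. This gives pairs with defect $F$ which converge smoothly to $(\hat g,0)$ as $\delta\to0$. We cut off their difference from $(\hat g,0)$ outside a fixed neighborhood of $K_*$ to obtain pairs on $M$. We then pull back by the flow of the vector field, as in \eqref{gauge}.

The resulting family $g_1$ has initial value $\hat g(0)$, agrees with $\hat g$ outside a fixed compact set, and converges smoothly to $\hat g$ as $\delta\to0$. For small $\delta$, its defect on $K_*\times I$ is the pullback of $-\delta\chi\hat g$ by a family of diffeomorphisms close to the identity. Hence this defect vanishes near $K\times I$, satisfies \eqref{cone} on $K_*\times I$, and has negative trace on $\partial K_*\times I$. We fix $\delta$ so small that, in addition, $g_1\approx_{\varepsilon/3}\hat g$ and $g_1$ is $\varepsilon$-close to $\hat g$ in $C^m(K\times I)$. The remaining modifications take place away from $K_*$.

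\smallskip
\noindent\underline{Step 2:}
Since $S(g_1)<0$ on $\partial K_*\times I$, there is a smooth function $\Lambda\geq0$ on $M$ which vanishes near $K_*$ and satisfies $n\Lambda>S(g_1)(\cdot,0)$ on $M\setminus\Int K_*$. We set
\[
g_2=e^{-2w}g_1,\qquad w=\eta\big(1-e^{-t\Lambda/\eta}\big),\qquad\eta=\varepsilon/6 .
\]
Then $g_2(0)=g_1(0)$ and $g_2\approx_{\varepsilon/3}g_1$. At $t=0$, we have $S(g_2)=S(g_1)-n\Lambda<0$ on $M\setminus\Int K_*$.

\smallskip
\noindent\underline{Step 3:}
The set of points of $(M\setminus\Int K_*)\times I$ at which $S(g_2)\geq0$ is closed, and it is disjoint from $K_*\times I$ and from $M\times\{0\}$. Hence we can find coordinate charts $O_j\subset M\setminus K_*$, $j\geq1$, forming a locally finite family in $M$, and functions $a_j$ with compact support in $O_j\times(0,T]$, such that
\[
S_*:=S(g_2)-\sum_ja_j^2<0\qquad\text{on }(M\setminus\Int K_*)\times I .
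\]
We apply Lemma \ref{corrugation} successively to $a_1,a_2,\dots$, with errors $\eta_j$ which satisfy $\eta_j\leq2^{-j}\varepsilon/3$ and $\eta_j<2^{-j}|S_*|$ on $\supp a_j$. Each compact set is affected by only finitely many of these steps. The resulting family $g\approx_{\varepsilon/3}g_2$ satisfies $S(g)<0$ on $(M\setminus\Int K_*)\times I$, and it agrees with $g_2$ at $t=0$ and near $K_*\times I$. It therefore has all the required properties.
\end{proof}

\subsection{Removing the defect from a compact set}

\begin{proposition}\label{step}
Let $g$ be a subsolution on $M\times I$ whose defect $f$ vanishes near $K\times I$, where $K$ is compact and full. Let $K_-\subset\Int K$ and $K_+\supset K$ be compact, and let $\varepsilon>0$ and $m\in\mathbb N$. Then there are a subsolution $g'$ with $g'(0)=g(0)$, and a compactly supported isotopy $\Phi_t$ of $M$ with $\Phi_0=\id$, such that:
\begin{itemize}
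\item[(1)] the defect of $g'$ vanishes near $K_+\times I$;
\item[(2)] $g'\approx_\varepsilon\Phi_t^*g$;
\item[(3)] $g'$ is $\varepsilon$-close to $g$, and $\Phi$ is $\varepsilon$-close to the identity, in $C^m(K_-\times I)$.
\end{itemize}
\end{proposition}

\begin{proof}
We choose compact domains $\Omega_0,\Omega_1,\Omega_2$ with smooth boundary, such that $K_+\subset\Int\Omega_0$, $\ \Omega_j\subset\Int\Omega_{j+1}$, and $\tr_gf<0$ on $(M\setminus\Int\Omega_1)\times I$.

\smallskip
\noindent\underline{Step 1:} \emph{A barrier.}
Let $X$ be a vector field with compact support in $\Int\Omega_1\setminus K_+$ which points strictly into $\Omega_0$ along $\partial\Omega_0$, and let $\varphi_t$ be its flow. The pair $(g_*,X)=\varphi_*(g,0)$ has defect $f_*=(\varphi_t)_*f$. This tensor vanishes near $K\times I$, satisfies \eqref{cone} on $\Omega_2\times I$ for some $\theta>0$, and has negative trace on $(M\setminus\Int\Omega_1)\times I$. We extend $(g_*,X)$ from a neighborhood of $\Omega_2$ to a closed manifold $N$, and continue to write $f_*$ for its defect.

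\smallskip
\noindent\underline{Step 2:} \emph{Confining the defect to cubes.}
Let $\delta>0$. The open set $\Int\Omega_0\setminus K$ can be filled, up to a set of arbitrarily small measure, by finitely many disjoint coordinate cubes. Hence we can choose such a union of cubes $D\subset\Int\Omega_0\setminus K$, and smooth functions $\zeta_0,\zeta_1$ with values in $[0,1]$, such that:
\begin{itemize}
\item $\zeta_0$ has compact support in $(\Int D)\times(0,T]$;
\item $\zeta_1$ vanishes near $\Omega_0$, and equals one on a neighborhood of $N\setminus\Int\Omega_1$ which is independent of $\delta$;
\item $F=(\zeta_0+\zeta_1)f_*$ satisfies $\|F-f_*\|_{L^q}\leq\delta$.
\end{itemize}
For small $\delta$, Lemma \ref{perturb} gives a pair $(g_1,X_1)$ on $N\times I$ with defect $F$ and $g_1(0)=g_*(0)$. By \eqref{smallLq}, it converges uniformly to $(g_*,X)$ as $\delta\to0$. By Lemma \ref{local}, the convergence is smooth on compact subsets of $(\Int K)\times I$ and near $(N\setminus\Int\Omega_1)\times I$. For small $\delta$, the field $X_1$ points strictly inward along $\partial\Omega_0$. Moreover, since $\theta$ does not depend on $\delta$, the tensor $F$ satisfies \eqref{cone} on $\Omega_2\times I$ with respect to $g_1$, with constant $\theta/2$.

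\smallskip
\noindent\underline{Step 3:} \emph{Separating the cubes from $K_+$.}
Every component of $\Int\Omega_0\setminus K$ contains a point outside $K_+$. Otherwise its boundary would lie in $K$, so it would be a relatively compact component of $M\setminus K$. Therefore there is an isotopy with compact support in $\Int\Omega_0\setminus K$ which moves $D$ off $K_+$. Indeed, we first contract the cubes towards their centers, and then move the centers to distinct points outside $K_+$.

Choose $t_0>0$ such that $\zeta_0=0$ for $t\leq t_0$. By inverting and reparametrizing this isotopy, we obtain a smooth family of diffeomorphisms $\Xi_t$ with compact support in $\Int\Omega_0\setminus K$, such that
\[
\Xi_0(K_+)\cap D=\emptyset,\qquad\Xi_t=\id\quad\text{for }t\geq t_0 .
\]
Let $(g_2,X_2)=\Xi_*(g_1,X_1)$. Since $F$ vanishes on $\Omega_0\times[0,t_0]$, the defect of $(g_2,X_2)$ is still $F$, and $g_2=g_1$ wherever $F\neq0$.

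\smallskip
\noindent\underline{Step 4:} \emph{Inserting the sources.}
We apply Proposition \ref{lattice} to $(g_2,X_2)$, with $f_0=\zeta_0f_*$ and $f_1=\zeta_1f_*$, and obtain pairs $(G_d,X_d)$. Let $\xi$ be a fixed cutoff function which equals one near $\Omega_1$ and is supported in $\Int\Omega_2$. On $M\times I$, we define
\[
G=g_*+\xi(G_d-g_*),\qquad X'=X+\xi(X_d-X).
\]
We choose first $\delta$, and then $d$, sufficiently small. By Step 2 and Proposition \ref{lattice}(1), we can arrange the following:
\begin{itemize}
\item[(a)] $G\approx_\varepsilon(\Xi_t)_*g_*$ on $M\times I$;
\item[(b)] $X'$ points strictly inward along $\partial\Omega_0$;
\item[(c)] $(G,X')$ is as close as we wish to $(g_*,X)$, in any given $C^k$ norm, on $(\Omega_2\setminus\Int\Omega_1)\times I$ and on any given compact subset of $(\Int K)\times I$.
\end{itemize}
On $\Omega_1\times I$, the defect of $(G,X')$ is $F_d+\zeta_1f_*$. The two summands have disjoint supports. For small $d$, both satisfy \eqref{cone} with respect to $G$ for some positive constant, by Proposition \ref{lattice}(1) and (2). On $(M\setminus\Int\Omega_1)\times I$, the defect has negative trace by (c).

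\smallskip
\noindent\underline{Step 5:} \emph{Conclusion.}
The field $X'$ has compact support. Let $\varphi'_t$ be its flow, and define
\[
g'(t)=(\varphi'_t\circ\Xi_0)^*G(t),\qquad\Phi_t=\varphi_t^{-1}\circ\Xi_t^{-1}\circ\varphi'_t\circ\Xi_0 .
\]
Since $G(0)=(\Xi_0)_*g(0)$, we have $g'(0)=g(0)$. Clearly $\Phi_0=\id$. By \eqref{gauge} and Step 4, the family $g'$ is a subsolution.

The open set $\Int\Omega_0\setminus D$ contains $\Xi_0(K_+)$. A trajectory of $X'$ which starts in this set remains in $\Int\Omega_0$ by (b). It is therefore a trajectory of $X_d$, and it avoids $\supp F_d$ by Proposition \ref{lattice}(3). Since $\zeta_1=0$ on $\Omega_0$, the defect of $(G,X')$ vanishes along this trajectory. This proves (1). Assertion (2) follows from (a). Finally, on $K$ we have $X=0$, $\ \varphi_t=\Xi_t=\id$ and $g_*=g$. Hence (3) follows from (c), applied to a compact neighborhood of $K_-$ in $\Int K$.
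\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Main Theorem \ref{main2}]
We choose an exhaustion of $M$ by full compact sets $K_j\subset\Int K_{j+1}$, $j\geq0$, such that $K_0=K$ and $\hat g$ solves the Ricci flow near $K_1\times I$. If $K$ is empty, we take $K_1=\emptyset$. Distances between maps into $M$ are measured using a fixed proper embedding of $M$ in a Euclidean space.

By Proposition \ref{initial}, there is a subsolution $g_1\approx_{\varepsilon/2}\hat g$ with $g_1(0)=\hat g(0)$, whose defect vanishes near $K_1\times I$, and which is $\varepsilon/2$-close to $\hat g$ in $C^m(K_1\times I)$. Let $\Psi^1_t=\id$.

Suppose that we have constructed a subsolution $g_j$ whose defect vanishes near $K_j\times I$, together with an isotopy $\Psi^j_t$. We apply Proposition \ref{step} to $g_j$ and the sets $K_{j-1}\subset K_j\subset K_{j+1}$. This gives a subsolution $g_{j+1}$ with $g_{j+1}(0)=\hat g(0)$, whose defect vanishes near $K_{j+1}\times I$, and an isotopy $\Phi^j_t$. We set $\Psi^{j+1}_t=\Psi^j_t\circ\Phi^j_t$. Writing $\varepsilon_j=2^{-j-1}\varepsilon$, we can choose the error in Proposition \ref{step} so small that:
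\begin{itemize}
\item $g_{j+1}\approx_{\varepsilon_j}(\Phi^j_t)^*g_j$ on $M\times I$;
\item $g_{j+1}\geq e^{-\varepsilon_j}g_j$ on $K_{j-1}\times I$;
\item $g_{j+1}$ and $\Psi^{j+1}$ are $\varepsilon_j$-close to $g_j$ and $\Psi^j$, respectively, in $C^{m+j}(K_{j-1}\times I)$.
\end{itemize}

The sequences $g_j$ and $\Psi^j$ converge smoothly on compact subsets of $M\times I$. We denote their limits by $g$ and $\Phi$. By the second property, $g$ is positive definite. On each compact set, $g_j$ solves the Ricci flow for all large $j$. Hence $g$ is a Ricci flow on $M\times I$ with $g(0)=\hat g(0)$. By the first property, $g_j\approx_\varepsilon(\Psi^j_t)^*\hat g$ for all $j$, and this gives (i). The third property gives (ii).

It follows from (i) that $\Phi_t$ is a local diffeomorphism. If $\Phi_t(x)=\Phi_t(y)=z$ for some $x\neq y$, then, for large $j$, the images under $\Psi^j_t$ of two disjoint neighborhoods of $x$ and $y$ would both contain $z$. This is impossible, since $\Psi^j_t$ is injective. Thus $\Phi_t$ is an open embedding.
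\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
If $M$ has a boundary, we attach an open collar and extend $g_0$ smoothly. A solution on the larger manifold restricts to a solution on $M$. We may therefore assume that $M$ is noncompact and has no boundary.

Main Theorem \ref{main2}, with $\hat g(t)=g_0$ and $K=\emptyset$, gives a Ricci flow on $M\times[0,1]$ starting from $g_0$. Since the initial metric is arbitrary, we can apply it again to $g(1)$, then to $g(2)$, and so on. For a smooth Ricci flow, all time derivatives at a given time are determined by the metric at that time, through the equation. Hence the pieces fit together to form a smooth solution on $M\times[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main3}]
Let $\tilde M$ be the double of $M$, with the one or two points lying over $p$ removed. This manifold is connected and noncompact. It carries a reflection $\iota$, whose fixed hypersurface is $\partial M\setminus\{p\}$ and which exchanges the two halves. The doubled metric $g(T)$ is invariant under $\iota$. It suffices to show that every $\iota$-invariant metric on $\tilde M$ is the initial value of an $\iota$-invariant Ricci flow on $\tilde M\times[0,1]$. Indeed, we can then iterate as in the previous proof, and the fixed hypersurface of an isometric reflection is totally geodesic.

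We repeat the proof of Main Theorem \ref{main2}, with $K=\emptyset$ and $\hat g$ constant in time, making all choices invariant under $\iota$. This is possible for the exhaustion, the domains $\Omega_j$, the function $\Lambda$, the field $X$ and the cutoff functions. The closed manifold $N$ is the double of an invariant domain, so it inherits the involution, and the extension of the pair to $N$ can be averaged. By uniqueness, solutions of \eqref{forced} with invariant data are invariant. It remains to consider the corrugations, the cubes and the isotopy $\Xi$.

In Step 3 of Proposition \ref{initial}, we use two kinds of charts. Charts which are disjoint from their mirror images are treated in symmetric pairs. Along the fixed hypersurface, we use charts in which $\iota$ changes the sign of $x^n$, and we choose the functions $a_j$ to be even. In such a chart, the function $s=x^1$ and the tensors $e^j\otimes e^j$ of Lemma \ref{corrugation} are invariant. Hence so is the corrugated metric.

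Since the fixed hypersurface has measure zero, the cubes in Proposition \ref{step} can be chosen in one open half and then reflected, together with their coordinates. The lattice of sources is then invariant.

Finally, in the notation of Proposition \ref{step}, let $O$ be a component of the intersection of $\Int\Omega_0\setminus K$ with one open half. The closure of $O\cup\iota(O)$ in $\Int\Omega_0\setminus K$ is open, so it is a union of components of that set. By Step 3 of that proof, it is not contained in $K_+$. Since $K_+$ is closed and invariant, $O$ is not contained in $K_+$ either. Thus $\Xi$ can be constructed in one open half and extended by reflection.

All the subsolutions $g_j$ are therefore invariant under $\iota$, and so is their limit.
\end{proof}

\end{document}
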